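\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[bookmarksnumbered=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}[definition]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}
\title{The optimal upper bound for the dilute Fermi gas\\ by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spin $1/2$ fermions in three dimensions with a repulsive short-range interaction, at low density $\rho$. We give a short proof of Giacomelli's upper bound on the ground state energy density, whose error term has the optimal order $\mathcal{O}(\rho^{7/3})$. The trial state is the free Fermi gas, with the coordinates of the spin up particles deformed inside disjoint balls around the spin down particles. This state is exactly normalized in every volume, and its energy is controlled by elementary integrals over the balls.
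\end{abstract}

\tableofcontents

\section{Introduction}
In a dilute quantum gas, particles that come close to each other are strongly correlated, and a trial state has to reproduce these correlations if it is to give the right interaction energy. This paper shows that for fermions this can be done by an explicit change of variables. We place $N$ particles of spin $1/2$ on the torus $\Lambda_L=\R^3/L\Z^3$, with Hamiltonian
\begin{equation}
H_N=-\sum_{i=1}^N\Delta_{x_i}+\sum_{1\le i<j\le N}V(x_i-x_j).
\end{equation}
Here $V$ is repulsive and has finite range (see Assumption \ref{asu: V}). For $\sigma\in\{\up,\dn\}$, there are $N_\sigma$ particles of spin $\sigma$, with density $\rho_\sigma=N_\sigma/L^3$. We put $N=N_\up+N_\dn$ and $\rho=\rho_\up+\rho_\dn$. The operator $H_N$ acts on $\mathfrak{h}(N_\up,N_\dn)=L^2_a(\Lambda_L^{N_\up})\otimes L^2_a(\Lambda_L^{N_\dn})$, the space of functions that are antisymmetric in each of the two groups of variables.

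Lieb, Seiringer and Solovej \cite{LSS} proved that, in the thermodynamic limit, the ground state energy per unit volume is
\begin{equation}\label{eq: LSS}
e(\rho_\up,\rho_\dn)=\frac35(6\pi^2)^{\frac23}\big(\rho_\up^{\frac53}+\rho_\dn^{\frac53}\big)+8\pi a\rho_\up\rho_\dn+o(\rho^2)\qquad\text{as }\rho\to0,
\end{equation}
where $a$ is the scattering length. The second term is the counterpart of the leading term $4\pi a\rho^2$ for bosons \cite{Dy,LY}. Huang and Yang \cite{HY} had predicted that the next correction is of order $a^2\rho^{7/3}$, so this is the best error one can hope for in \eqref{eq: LSS}.

The upper bound in \cite{LSS} has error $\mathcal{O}(\rho^{2+2/27})$. For smooth potentials, Falconi, Giacomelli, Hainzl and Porta \cite{FGHP} lowered this to $\mathcal{O}(\rho^{2+2/9})$, and Giacomelli \cite{Gia1} reached the optimal $\mathcal{O}(\rho^{7/3})$. Her later paper \cite{Gia2} streamlines the method, extends it to integrable potentials and proves the matching lower bound. Lauritsen \cite{Lau} obtained an upper bound with error $\mathcal{O}(\rho^{7/3-\varepsilon})$ for a class that includes hard spheres. The Huang--Yang term itself was then derived by Giacomelli, Hainzl, Nam and Seiringer \cite{GHNS1,GHNS2}. See also \cite{CWZ} for positive temperature and \cite{HSS} for two dimensions.

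These upper bounds rest on two kinds of trial states. In \cite{LSS,Lau} the free state is multiplied by a Jastrow factor. The result is explicit, but its norm is hard to control, which leads to a localization into small boxes and, in \cite{Lau}, to a cluster expansion. In \cite{FGHP,Gia1,Gia2,GHNS1} one applies the exponential of a quartic operator on Fock space. This preserves the norm, but the energy has to be extracted through commutator expansions and Gr\"onwall estimates. To our knowledge, all previous proofs of the optimal upper bound are of the second kind.

Here we prove the optimal upper bound of \cite{Gia1} with a state that is both explicit and normalized. The proof uses the chain rule, the change of variables formula and the one- and two-particle densities of a Slater determinant. It needs no Fock space, no expansion, no localization into boxes and no a priori estimate.

The ingredients of the construction have a history. Point transformations were proposed as a way of treating repulsive cores by Eger and Gross \cite{EG}. The closest precedent is the unitary correlation operator method of Feldmeier, Neff, Roth and Schnack \cite[Sections 2.2 and 2.4]{FNRS}, which uses a radial shift whose Jacobian reproduces a two-body solution. Our map \eqref{eq: s} is such a shift. In \cite{FNRS} the transformed Hamiltonian is truncated at two-body terms, so no variational bound results. Plane waves composed with a deformation of space are familiar in density functional theory \cite{Har,ZM}, and deformations that follow the nuclei are used in molecular problems \cite{Hun}. Freezing one spin species while integrating over the other is a step in \cite{LSS}, and balls of half the nearest neighbour distance appear, for instance, in \cite{LYau}. Our contribution is to combine these into a product of Born--Oppenheimer type whose energy can be bounded directly, uniformly in the volume.

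\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec: main} states the theorem and explains the idea of the proof. Section \ref{sec: free} collects two facts about the free Fermi gas. The trial state is constructed in Section \ref{sec: corr} and its energy is estimated in Section \ref{sec: energy}. Section \ref{sec: concl} completes the proof. The properties of the scattering solution are verified in Appendix \ref{app: scatt}.

\section{Main result}\label{sec: main}
We work with the same interactions as \cite{Gia1}.

\begin{assumption}\label{asu: V}
The potential is $V(x)=\sum_{n\in\Z^3}V_\infty(x+nL)$, where $V_\infty:\R^3\to[0,\infty)$ is smooth, radial and supported in $\{|x|<R_0\}$ for some $R_0>0$.
\end{assumption}

Let $f$ be the radial solution of the zero energy scattering equation
\begin{equation}\label{eq: scatt}
-2\Delta f+V_\infty f=0\quad\text{in }\R^3,\qquad f(x)\to1\quad\text{as }|x|\to\infty .
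\end{equation}
The scattering length $a$ is defined by $f(x)=1-a/|x|$ for $|x|\ge R_0$. The ground state energy and its density are
\[
E_L(N_\up,N_\dn)=\inf_{\Psi\in\mathfrak{h}(N_\up,N_\dn),\ \|\Psi\|=1}\langle\Psi,H_N\Psi\rangle,\qquad e_L(\rho_\up,\rho_\dn)=\frac{E_L(N_\up,N_\dn)}{L^3},
\]
where $\langle\Psi,H_N\Psi\rangle$ is understood as a quadratic form on $H^1$.

\begin{theorem}[Optimal upper bound]\label{thm: main}
Let $V$ be as in Assumption \ref{asu: V}. There is a constant $C$, depending only on $V_\infty$, such that for all $L$, $N_\up$, $N_\dn$ with $0<\rho\le1$,
\begin{equation}\label{eq: main}
e_L(\rho_\up,\rho_\dn)\le\frac35(6\pi^2)^{\frac23}\big(\rho_\up^{\frac53}+\rho_\dn^{\frac53}\big)+8\pi a\rho_\up\rho_\dn+C\rho^{\frac73}+C\frac{\rho^{\frac43}}{L}.
\end{equation}
In particular, the error is $\mathcal{O}(\rho^{7/3})$ for $L\ge L_0:=\rho^{-1}$, and hence in the thermodynamic limit.
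\end{theorem}

\begin{remark}[Comparison with \cite{Gia1}]
Theorem \ref{thm: main} contains the main theorem of that paper, \cite[Theorem 2.2 as numbered there, ``Optimal upper bound'']{Gia1}. In addition, $L_0$ is explicit and the particle numbers need not correspond to completely filled Fermi balls. We do not treat the lower bound that \cite{Gia1} obtains as a by-product, which has since been superseded by \cite{Gia2,GHNS2}. Nor do we recover the Huang--Yang constant or the rougher potentials of \cite{Lau,Gia2,GHNS1}.
\end{remark}

From now on $C$ denotes constants that depend only on $V_\infty$ and may change from line to line. We write $|x|_L$ for the distance from $x$ to $0$ on the torus.

\subsection{Strategy of the proof}
Denote the positions of the spin up and spin down particles by $X=(x_1,\dots,x_{N_\up})$ and $Y=(y_1,\dots,y_{N_\dn})$, and let $D_\up(X)D_\dn(Y)$ be the free Fermi gas. For each $Y$ we choose a diffeomorphism $\Phi=\Phi(\,\cdot\,;Y)$ of the torus and take
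\[
\Psi(X,Y)=D_\dn(Y)\,D_\up\big(\Phi(x_1),\dots,\Phi(x_{N_\up})\big)\prod_{i}F(x_i),\qquad F=\sqrt{\det D\Phi}.
\]
Whatever $\Phi$ is, the integral of $|\Psi|^2$ over $X$ equals $|D_\dn(Y)|^2$. Thus $\Psi$ is normalized, the spin down particles are distributed as in the free gas, and for given $Y$ the spin up particles form a Slater determinant of density $\rho_\up F^2$.

Near each $y_j$ we take $\Phi$ radial, with $F(x)=f(x-y_j)$. The product of the $F(x_i)$ then acts as a Jastrow factor and produces the energy $8\pi a\rho_\up$ per spin down particle. Beyond the range of the potential, this radial map moves points by a distance that stays bounded and tends to $a$. We can therefore switch it off at a radius $b_j$, at a total cost of order
\[
\rho_\up\big(b_j^{-1}+\rho^{\frac23}b_j\big).
\]
The first term comes from the cut-off and the second from the distortion of the plane waves. They balance at $b_j\sim\rho^{-1/3}$, which gives the error $\rho^{7/3}$ per unit volume.

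Balls of this radius would often overlap, so we shrink each of them according to the distance to the nearest other spin down particle. This does no harm, because $1/|x|$ is locally integrable and so the mean of $1/b_j$ is still of order $\rho^{1/3}$.

\section{The free Fermi gas}\label{sec: free}
We need sets of momenta that are symmetric under $k\mapsto-k$. Order the pairs $\{k,-k\}$ of non-zero vectors in $(2\pi/L)\Z^3$ by increasing length. Let $K_\sigma$ consist of the first $\lfloor N_\sigma/2\rfloor$ pairs, together with $0$ if $N_\sigma$ is odd. Then $K_\sigma$ has $N_\sigma$ elements and
\begin{equation}\label{eq: zero momentum}
\sum_{k\in K_\sigma}k=0 .
\end{equation}
For a closed shell, $K_\sigma$ is the usual Fermi ball. Let $D_\sigma$ be the normalized Slater determinant of the plane waves $L^{-3/2}e^{ik\cdot x}$, $k\in K_\sigma$, with $D_\sigma=1$ if $N_\sigma=0$. Its pair density is
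\begin{equation}\label{eq: pair}
\rho^{(2)}_\sigma(x,x')=\rho_\sigma^2-\Big|\frac1{L^3}\sum_{k\in K_\sigma}e^{ik\cdot(x-x')}\Big|^2=\frac1{L^6}\sum_{k,k'\in K_\sigma}\big[1-\cos\big((k-k')\cdot(x-x')\big)\big].
\end{equation}

\begin{lemma}[Bounds for the free gas]\label{lem: free}
Every $k\in K_\sigma$ satisfies $|k|\le C\rho^{1/3}$. Moreover,
\begin{gather}
\sum_{k\in K_\sigma}|k|^2\le\frac35(6\pi^2)^{\frac23}\rho_\sigma^{\frac53}L^3+C\rho^{\frac43}L^2,\label{eq: free kin}\\
\rho^{(2)}_\sigma(x,x')\le\min\big\{\rho_\sigma^2,\ C\rho^{\frac83}|x-x'|_L^2\big\}.\label{eq: pair bound}
\end{gather}
\end{lemma}
\begin{proof}
Cover the ball of radius $\kappa$ by cubes of side $2\pi/L$ centred at lattice points. This shows that at least $L^3\kappa^3/(6\pi^2)$ lattice points have length at most $\kappa+\sqrt3\pi/L$. Hence the $n$-th shortest non-zero lattice vector, and so also the $n$-th shortest element of $K_\sigma$, has length at most $L^{-1}\big((6\pi^2n)^{1/3}+C\big)$. This gives the first claim. Squaring and summing over $n\le N_\sigma$ gives \eqref{eq: free kin}. The bound \eqref{eq: pair bound} follows from \eqref{eq: pair} and $1-\cos t\le t^2/2$.
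\end{proof}

\section{The correlation structure}\label{sec: corr}
\subsection{The deformation around one particle}
For $r>0$ and $z\in\R^3\setminus\{0\}$, define
\begin{equation}\label{eq: s}
s(r)=\Big(3\int_0^r t^2f(t)^2\,dt\Big)^{\frac13},\qquad g(z)=z-s(|z|)\frac{z}{|z|},
\end{equation}
and put $g(0)=0$. Since $s^2s'=r^2f^2$, the radial map $z\mapsto z-g(z)$ has Jacobian $f^2$. The following facts are proved in Appendix \ref{app: scatt}.

\begin{lemma}[Bounds for $f$, $s$ and $g$]\label{lem: scatt}
Let $c=f(0)^2$.
\begin{itemize}
\item[(i)] The function $f$ is smooth, $0<f(0)\le f\le1$, and
\begin{equation}\label{eq: 8pia}
\int_{\R^3}\big(2|\nabla f|^2+V_\infty f^2\big)=8\pi a .
\end{equation}
\item[(ii)] For all $r>0$ we have $cr\le s(r)\le r$ and $s'(r)\ge c$.
\item[(iii)] The function $g$ is smooth on $\R^3$, and
\[
|g(z)|\le\frac{C|z|}{1+|z|},\qquad|Dg(z)|\le\frac{C}{1+|z|},\qquad|D^2g(z)|\le\frac{C}{(1+|z|)^2}.
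\]
\end{itemize}
\end{lemma}

Fix a smooth non-increasing function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[3/4,\infty)$. For $b>0$ let
\begin{equation}
w_b(z)=\chi(|z|/b)\,g(z),\qquad F_b(z)=\sqrt{\det\big(1-Dw_b(z)\big)},
\end{equation}
where $D$ is the derivative in $z$. The next lemma holds for every $b>0$, however small, with constants independent of $b$.

\begin{lemma}[The localized deformation]\label{lem: local}
The map $z\mapsto z-w_b(z)$ is a diffeomorphism of $\R^3$ that equals the identity for $|z|\ge3b/4$. The functions $w_b(z)$ and $F_b(z)$ are smooth in $(z,b)$, and $F_b(z)=f(z)$ for $|z|\le b/2$. Moreover,
\begin{equation}\label{eq: local}
|\nabla_{z,b}\,w_b(z)|+|F_b(z)^2-1|\le\frac{C}{1+|z|},\qquad|\nabla_{z,b}F_b(z)|\le\frac{C}{|z|^2}.
\end{equation}
\end{lemma}
\begin{proof}
The map is smooth and radial. It sends the radius $r$ to $s_b(r)=r-\chi(r/b)(r-s(r))$. Since $\chi'\le0$, Lemma \ref{lem: scatt}(ii) gives
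\[
s_b'(r)=1-\chi(r/b)+\chi(r/b)\,s'(r)-\frac{\chi'(r/b)}{b}\big(r-s(r)\big)\ge c,\qquad\frac{s_b(r)}{r}\ge c .
\]
So the map is a bijection, and its Jacobian $F_b^2=s_b'\,(s_b/r)^2$ is at least $c^3$ (at the origin by continuity). Hence it is a diffeomorphism and $F_b$ is smooth. For $r\le b/2$ we have $s_b=s$, and thus $F_b=f$.

The derivatives of $\chi(|z|/b)$ in $(z,b)$ of order $n=1,2$ vanish unless $b/2\le|z|\le b$, and are bounded by $Cb^{-n}\le C|z|^{-n}$. The product rule and Lemma \ref{lem: scatt}(iii) therefore yield
\[
|\nabla_{z,b}\,w_b|\le\frac{C}{1+|z|},\qquad|\nabla_{z,b}Dw_b|\le\frac{C}{|z|^2}.
\]
Finally, $F_b^2-1$ is a polynomial without constant term in the entries of the bounded matrix $Dw_b$, and $F_b\ge c^{3/2}$. Thus $|F_b^2-1|\le C|Dw_b|$ and $|\nabla_{z,b}F_b|\le C|\nabla_{z,b}Dw_b|$.
\end{proof}

\subsection{The trial state}
Let $\ell=\rho^{-1/3}$. Since $N\ge1$, we have $\ell\le L$. Let $\mathcal{Y}\subset\Lambda_L^{N_\dn}$ be the set of configurations of distinct points. For $Y\in\mathcal{Y}$ put
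\begin{equation}\label{eq: bj}
b_j=b_j(Y)=\frac12\min\Big\{\ell,\ \min_{i\ne j}|y_i-y_j|_L\Big\},\qquad B_j=\{x\in\Lambda_L:\ |x-y_j|_L<b_j\}.
\end{equation}
The $B_j$ are disjoint Euclidean balls in the torus. Each $b_j$ is a Lipschitz function of $Y\in\mathcal{Y}$, with $|\nabla_Yb_j|\le1$ almost everywhere. Define
\begin{equation}
W(x;Y)=w_{b_j}(x-y_j),\qquad F(x;Y)=F_{b_j}(x-y_j)\qquad\text{for }x\in B_j,
\end{equation}
and set $W=0$, $F=1$ outside the balls. By Lemma \ref{lem: local},
\[
\Phi(x;Y)=x-W(x;Y)
\]
is a diffeomorphism of $\Lambda_L$ with Jacobian $F^2$, and
\begin{equation}\label{eq: Phi}
\int_{\Lambda_L}F^2\,dx=L^3,\qquad F\le C,\qquad|\Phi(x;Y)-\Phi(x';Y)|_L\le C|x-x'|_L .
\end{equation}

\begin{definition}[The trial state]\label{def: trial}
For $k\in K_\up$ let
\[
u_k(x;Y)=L^{-\frac32}F(x;Y)\,e^{ik\cdot\Phi(x;Y)}.
\]
We set
\begin{equation}
\Psi_Y(X)=\frac1{\sqrt{N_\up!}}\det\big(u_k(x_i;Y)\big)_{k\in K_\up,\ 1\le i\le N_\up},\qquad\Psi(X,Y)=D_\dn(Y)\,\Psi_Y(X).
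\end{equation}
\end{definition}

The substitution $x'=\Phi(x;Y)$ shows that the $u_k(\,\cdot\,;Y)$ are orthonormal. Hence $\|\Psi_Y\|=1$ for every $Y\in\mathcal{Y}$, and $\|\Psi\|=1$. Since $\Phi$ does not depend on the labelling of the $y_j$, we have $\Psi\in\mathfrak{h}(N_\up,N_\dn)$.

\begin{remark}[Regularity]\label{rem: H1}
The functions $W$ and $F-1$ are finite sums of smooth functions of $(x-y_j,b_j)$, so they are locally Lipschitz on $\Lambda_L\times\mathcal{Y}$. All derivatives below are taken at points $Y$ where every $b_j$ is differentiable, which is almost everywhere. The complement of $\mathcal{Y}$ has codimension three, so $\Psi$ is absolutely continuous on almost every line parallel to a coordinate axis. Therefore $\Psi\in H^1$ once its pointwise gradient is square integrable, and this is shown in Proposition \ref{pro: kin}.
\end{remark}

\subsection{Useful bounds}
From now on, $\nabla$ applied to a function of $(x,Y)$ is the \emph{full} gradient in $\R^3\times\R^{3N_\dn}$. We write $\E[\,\cdot\,]=\int dY\,|D_\dn(Y)|^2(\,\cdot\,)$ for the average over the spin down particles.

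\begin{lemma}[Cost of the deformation]\label{lem: cost}
For almost every $Y$ and every $k\in\R^3$,
\begin{align}
\int_{\Lambda_L}|\nabla F|^2\,dx&\le2N_\dn\int_{\R^3}|\nabla f|^2+C\sum_j\frac1{b_j},\label{eq: cost F}\\
\int_{\Lambda_L}F^2\,|k\cdot\nabla\Phi|^2\,dx&\le|k|^2\Big(L^3+C\sum_jb_j\Big),\label{eq: cost Phi}
\end{align}
where $k\cdot\nabla\Phi$ stands for $\nabla(k\cdot\Phi)$.
\end{lemma}
\begin{proof}
Outside the balls, $\nabla F$ and $\nabla W$ vanish. In $B_j$, both $F$ and $W$ depend on $(x,Y)$ only through $z=x-y_j$ and $b_j$. Since $|\nabla_Yb_j|\le1$, the chain rule turns \eqref{eq: local} into
\begin{equation}\label{eq: global}
|\nabla W|+|F^2-1|\le\frac{C}{|z|},\qquad|\nabla F|\le\frac{C}{|z|^2}\qquad\text{in }B_j,
\end{equation}
with $C$ independent of $N_\dn$.

For $|z|<b_j/2$ we have $F=f(x-y_j)$. There $|\nabla F|^2=2|\nabla f(z)|^2$, with one half coming from $x$ and the other from $y_j$. By \eqref{eq: global}, the shell $b_j/2\le|z|<b_j$ contributes at most $C/b_j$ to the integral of $|\nabla F|^2$. This proves \eqref{eq: cost F}.

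For \eqref{eq: cost Phi}, put $h=k\cdot W$, so that $k\cdot\Phi=k\cdot x-h$. Then
\[
\int_{\Lambda_L}F^2|\nabla(k\cdot\Phi)|^2\,dx=|k|^2L^3-2\int_{\Lambda_L}F^2\,k\cdot\nabla_xh\,dx+\int_{\Lambda_L}F^2|\nabla h|^2\,dx .
\]
Since $h$ is periodic, $\int_{\Lambda_L}\nabla_xh\,dx=0$, and we may replace $F^2$ by $F^2-1$ in the middle term. By \eqref{eq: global} and $F\le C$, both remaining integrands are then bounded by $C|k|^2/|z|^2$ in $B_j$, and they vanish outside the balls. It remains to use $\int_{|z|<b_j}|z|^{-2}\,dz=4\pi b_j$.
\end{proof}

\begin{lemma}[Small balls are rare]\label{lem: radii}
We have $\E\sum_jb_j^{-1}\le CN_\dn\rho^{1/3}$.
\end{lemma}
\begin{proof}
By \eqref{eq: bj},
\[
\frac1{b_j}\le\frac2\ell+\sum_{i\ne j}\frac{2\cdot\mathbf{1}(|y_i-y_j|_L<\ell)}{|y_i-y_j|_L}.
\]
Summing over $j$ and using $\rho^{(2)}_\dn\le\rho_\dn^2$, we get
\[
\E\sum_j\frac1{b_j}\le\frac{2N_\dn}{\ell}+2\rho_\dn^2L^3\int_{|z|<\ell}\frac{dz}{|z|}=N_\dn\Big(\frac2\ell+4\pi\rho_\dn\ell^2\Big)\le(2+4\pi)N_\dn\rho^{\frac13}.\qedhere
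\]
\end{proof}

\section{The energy of the trial state}\label{sec: energy}
\subsection{Bound for the kinetic energy}
We first reduce the derivatives of $\Psi_Y$ with respect to $Y$ to one-body quantities.

\begin{lemma}[Derivative of the determinant]\label{lem: det}
Let $\partial$ be the derivative with respect to one of the $3N_\dn$ coordinates of $Y$. For almost every $Y$,
\[
\langle\Psi_Y,\partial\Psi_Y\rangle=0,\qquad\|\partial\Psi_Y\|^2\le\sum_{k\in K_\up}\|\partial u_k\|^2 .
\]
\end{lemma}
\begin{proof}
Let $Q$ be the projection onto the orthogonal complement of the span of the $u_k$. Let $\Psi_Y^{(k)}$ be the determinant $\Psi_Y$ with $u_k$ replaced by $Q\,\partial u_k$. We differentiate the orbitals one at a time and write $\partial u_k=\sum_{k'}\langle u_{k'},\partial u_k\rangle u_{k'}+Q\,\partial u_k$. The terms with $k'\ne k$ drop out by antisymmetry, so
\[
\partial\Psi_Y=\Big(\sum_k\langle u_k,\partial u_k\rangle\Big)\Psi_Y+\sum_k\Psi_Y^{(k)} .
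\]
The coefficient of $\Psi_Y$ is
\[
\sum_k\langle u_k,\partial u_k\rangle=\frac{\rho_\up}{2}\,\partial\int_{\Lambda_L}F^2\,dx-\frac{i}{L^3}\Big(\sum_kk\Big)\cdot\int_{\Lambda_L}F^2\,\partial W\,dx=0,
\]
by \eqref{eq: Phi} and \eqref{eq: zero momentum}. All the orbitals of $\Psi_Y^{(k)}$ are orthogonal to $u_k$, whereas $u_k$ is an orbital of $\Psi_Y$ and of every $\Psi_Y^{(k')}$ with $k'\ne k$. Hence the $\Psi_Y^{(k)}$ are orthogonal to $\Psi_Y$ and to each other. Their norms are $\|Q\,\partial u_k\|\le\|\partial u_k\|$, which gives both claims.
\end{proof}

\begin{proposition}[Kinetic energy]\label{pro: kin}
We have
\[
\|\nabla_X\Psi\|^2+\|\nabla_Y\Psi\|^2\le\sum_\sigma\sum_{k\in K_\sigma}|k|^2+2\rho_\up\rho_\dn L^3\int_{\R^3}|\nabla f|^2+CL^3\rho^{\frac73}.
\]
\end{proposition}
\begin{proof}
As for any Slater determinant, $\|\nabla_X\Psi_Y\|^2=\sum_k\|\nabla_xu_k\|^2$. By Lemma \ref{lem: det}, the cross term in $\nabla_Y(D_\dn\Psi_Y)$ vanishes after integration over $X$, and
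\[
\int|\nabla_Y\Psi|^2\,dX\le|\nabla_YD_\dn|^2+|D_\dn|^2\sum_{k\in K_\up}\|\nabla_Yu_k\|^2 .
\]
Adding the two contributions and integrating over $Y$, we find
\begin{equation}\label{eq: one body}
\|\nabla_X\Psi\|^2+\|\nabla_Y\Psi\|^2\le\sum_{k\in K_\dn}|k|^2+\E\sum_{k\in K_\up}\int_{\Lambda_L}|\nabla u_k|^2\,dx .
\end{equation}
Since $F$ and $\Phi$ are real, $L^3|\nabla u_k|^2=|\nabla F|^2+F^2|\nabla(k\cdot\Phi)|^2$. Lemma \ref{lem: cost} and $|k|\le C\rho^{1/3}$ therefore give
\[
\sum_{k\in K_\up}\int_{\Lambda_L}|\nabla u_k|^2\,dx\le\sum_{k\in K_\up}|k|^2+2\rho_\up N_\dn\int_{\R^3}|\nabla f|^2+C\rho_\up\sum_j\Big(\frac1{b_j}+\rho^{\frac23}b_j\Big).
\]
As $b_j\le\ell$, we have $\rho^{2/3}b_j\le1/b_j$. By Lemma \ref{lem: radii}, the average of the last term is at most $C\rho_\up N_\dn\rho^{1/3}\le CL^3\rho^{7/3}$.
\end{proof}

\subsection{Bound for the interaction energy}
\begin{proposition}[Interaction energy]\label{pro: int}
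The expectation in $\Psi$ of the interaction between all pairs of particles is at most
\[
\rho_\up\rho_\dn L^3\int_{\R^3}V_\infty f^2+CL^3\rho^{\frac73}.
\]
\end{proposition}
\begin{proof}
\underline{\textit{Opposite spins.}} The one-particle density of $\Psi_Y$ is $\sum_k|u_k|^2=\rho_\up F^2$. So these pairs contribute
\[
\rho_\up\,\E\sum_j\int_{\R^3}V_\infty(z)\,F(y_j+z;Y)^2\,dz .
\]
If $b_j\ge2R_0$, then $F(y_j+z;Y)=f(z)$ on the support of $V_\infty$, and the integral equals $\int V_\infty f^2$. If $b_j<2R_0$, the integral is at most $C\int V_\infty\le C/b_j$. In both cases it is at most $\int V_\infty f^2+C/b_j$, and Lemma \ref{lem: radii} gives the stated bound for this part.

\smallskip
\noindent\underline{\textit{Equal spins.}} The spin down particles have pair density $\rho^{(2)}_\dn$, because $\|\Psi_Y\|=1$. The pair density of $\Psi_Y$ is
\[
F(x;Y)^2\,F(x';Y)^2\,\rho^{(2)}_\up\big(\Phi(x;Y),\Phi(x';Y)\big).
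\]
By \eqref{eq: pair bound} and \eqref{eq: Phi}, both are bounded by $C\rho^{8/3}|x-x'|_L^2$, uniformly in $Y$. These pairs thus contribute at most $CL^3\rho^{8/3}\int_{\R^3}|z|^2V_\infty(z)\,dz\le CL^3\rho^{7/3}$.
\end{proof}

\section{The upper bound on the ground state energy density}\label{sec: concl}
We now prove Theorem \ref{thm: main}. The state $\Psi$ of Definition \ref{def: trial} is a normalized element of $\mathfrak{h}(N_\up,N_\dn)$, and it belongs to $H^1$ by Remark \ref{rem: H1}. The variational principle, together with Propositions \ref{pro: kin} and \ref{pro: int}, gives
\[
E_L(N_\up,N_\dn)\le\sum_\sigma\sum_{k\in K_\sigma}|k|^2+\rho_\up\rho_\dn L^3\int_{\R^3}\big(2|\nabla f|^2+V_\infty f^2\big)+CL^3\rho^{\frac73}.
\]
The integral equals $8\pi a$ by \eqref{eq: 8pia}, and the sums over $K_\sigma$ are bounded by \eqref{eq: free kin}. Dividing by $L^3$ yields \eqref{eq: main}. \qed

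\appendix
\section{The scattering solution}\label{app: scatt}
\begin{proof}[Proof of Lemma \ref{lem: scatt}]
(i) These facts are standard, see \cite[Appendix C]{LSSY}, and we recall the argument. For radial functions, \eqref{eq: scatt} reads $(r^2f')'=\frac12r^2V_\infty f$. The regular solution with value $1$ at the origin is non-decreasing, since $V_\infty\ge0$. For $r\ge R_0$ it has the form $\alpha-\beta/r$, so $1\le\alpha<\infty$. Dividing it by $\alpha$ gives $f$, and hence $0<f(0)\le f\le1$. Smoothness on $\R^3$ follows from elliptic regularity. For $R\ge R_0$, an integration by parts gives
\[
\int_{|z|<R}\big(2|\nabla f|^2+V_\infty f^2\big)=8\pi R^2f(R)f'(R)=8\pi a\Big(1-\frac aR\Big),
\]
and we let $R\to\infty$.

(ii) For $r=|z|$ we have $s(r)=r\,m(z)^{1/3}$, where
\[
m(z)=3\int_0^1t^2f(tz)^2\,dt .
\]
By (i), $m$ is smooth on $\R^3$ and $c\le m\le1$. Thus $cr\le s\le r$ and $s'=f^2m^{-2/3}\ge c$.

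(iii) The function $g(z)=\big(1-m(z)^{1/3}\big)z$ is smooth and vanishes at $0$. This gives the bounds for $|z|\le R_0$. For $r\ge R_0$ we have $rf(r)=r-a$, and hence $s(r)^3=(r-a)^3+c_1$ for a constant $c_1$. So $m$ is a polynomial in $1/r$ with constant term $1$, and it is bounded below by $c$. It follows that $g(z)=G(1/r)\,z/r$ with $G$ smooth on $[0,1/R_0]$. Therefore $|D^ng(z)|\le C|z|^{-n}$ for $n=0,1,2$ and $|z|\ge R_0$.
\end{proof}

\end{document}
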